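\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bZ}{\mathbb{Z}}
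\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}

\title{Isomorphism classes of points of stacks over $\bZ/N$\\ and the enumeration of finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fX$ be a stack of finite presentation over $\bZ$ with non-empty generic fiber. We give an asymptotic formula, with a power saving, for the number of isomorphism classes in the groupoids $\fX(\bZ/N)$, $N\le x$. Both exponents in the formula are read off from the jets of the inertia stack of $\fX$.

We compute these exponents for the stack of associative algebras of large rank $d$: the number of rings with additive group $(\bZ/N)^d$, $N\le x$, is asymptotic to $c_d\,x^{(d^3-d^2+1)/2}$. We also prove a theorem of Higman--Sims type for associative, commutative and Lie rings with an arbitrary prescribed additive group.
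\end{abstract}

\tableofcontents

\section{Introduction}

Let $\fX$ be an algebraic stack over $\bZ$. For a positive integer $N$, put
\[
r_\fX(N)=|\pi_0(\fX(\bZ/N))|,\qquad \zeta_\fX(s)=\sum_{N\ge 1} r_\fX(N)N^{-s}.
\]
Depending on $\fX$, the number $r_\fX(N)$ counts curves, forms, conjugacy classes, representations or algebras over $\bZ/N$ up to isomorphism.

Aizenbud and Avni \cite{AA} constructed presentations of stacks that are onto over all finite rings. Combining them with the work of Hrushovski, Martin and Rideau on definable equivalence relations \cite{HMR}, they showed that the Euler factors of $\zeta_\fX$ are rational and that its abscissa of convergence is a rational number. Their argument does not identify this number, and it gives no asymptotic formula.

In this paper we identify the abscissa and prove the asymptotic formula. We then carry out the computation for a classical wild problem, the classification of finite rings.

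\subsection{Formulation of the main results}

All stacks are algebraic and of finite presentation over their base. In particular, they are quasi-separated.

\begin{definition}
Let $\fX$ be a stack over $\bZ$ with $\fX_\bQ\neq\emptyset$.
\begin{itemize}
\item We write $I\fX$ for the inertia stack. Its points are the pairs $(\xi,g)$, where $\xi$ is a point of $\fX$ and $g\in\Aut(\xi)$.
\item For $m\ge1$, we write $J_m\fX$ for the jet stack $R\mapsto\fX(R[t]/t^m)$. Thus $J_1\fX=\fX$.
\item We let $\delta_m$ be the dimension of $(J_mI\fX)_\bQ$, and we let $b_m$ be the number of its $\bQ$-irreducible components of that dimension.
\end{itemize}
\end{definition}

\begin{introtheorem}[See \S\ref{sec:asymptotics}]\label{thm:A}
Let $\fX$ be a stack over $\bZ$ with $\fX_\bQ\neq\emptyset$. The sequence $(\delta_m+1)/m$ has a maximum $a$, which is attained on a finite set $\mathcal M$ of integers $m$. Put $b=\sum_{m\in\mathcal M}b_m$. Then there is $\eta>0$ such that the following hold.
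\begin{enumerate}
\item The abscissa of convergence of $\zeta_\fX$ is $a$. The function $\zeta_\fX$ continues meromorphically to $\Re s>a-\eta$, and its only pole there is a pole of order $b$ at $s=a$.
\item There is a real polynomial $P$ of degree $b-1$, with positive leading coefficient, such that
\[
\sum_{N\le x}r_\fX(N)=x^aP(\log x)+O(x^{a-\eta}).
\]
\end{enumerate}
\end{introtheorem}

In particular, $a$ depends only on $\fX_\bC$, and $b$ depends only on $\fX_\bQ$. Proposition \ref{prop:a} expresses $a$ through a log resolution of one presentation of $I\fX$. For example, if $\fX=BC_2$, then $\delta_m=0$ and $b_m=2$ for all $m$. Hence $a=1$ and $b=2$, as expected from $r_\fX(N)=2^{\#\{p\mid N\}}$.

\subsection{Applications}

In this subsection, rings are associative but need not have a unit. The rings with additive group $(\bZ/N)^d$ are the $\bZ/N$-points of a stack, and we determine $a$ and $b$ for this stack when $d$ is large.

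\begin{introtheorem}[See \S\ref{sec:rings}]\label{thm:B}
There is $d_0$ with the following property. For every $d\ge d_0$ there are $c_d,\eta_d>0$ such that the number of isomorphism classes of rings whose additive group is $(\bZ/N)^d$ for some $N\le x$ equals
\[
c_d\,x^{(d^3-d^2+1)/2}\bigl(1+O(x^{-\eta_d})\bigr).
\]
\end{introtheorem}

Theorem \ref{thm:B} fixes $d$ and averages over $N$. The next result is coarser, but it holds for each additive group separately, with absolute constants.

\begin{introtheorem}[See \S\ref{sec:sims}]\label{thm:C}
There is an absolute constant $C$ with the following property. Let $A$ be a finite abelian group of exponent $N$ that is generated by $d\ge1$ elements. Let $M(A)$ be the maximum, over all subgroups $S\subset A$, of the number of bilinear maps
\[
A/S\times A/S\to S.
\]
Then the number of isomorphism classes of rings with additive group $A$ lies between
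\[
N^{-d^2}M(A)\qquad\text{and}\qquad N^{Cd^{8/3}}M(A).
\]
The same holds for commutative rings if $M(A)$ is defined with symmetric maps, and for Lie rings if it is defined with alternating maps.

In particular, uniformly in $p$, $m$ and $d$, the number of rings with additive group $(\bZ/p^m)^d$ is
\[
p^{\gamma_md^3+O(md^{8/3})},\qquad
\gamma_m=\begin{cases} m/2,& m\text{ even},\\ (m-1)/2+4/27,& m\text{ odd}.\end{cases}
\]
\end{introtheorem}

\subsection{Sketch of the proofs}

The proof of Theorem \ref{thm:A} has three steps.
\begin{enumerate}[{Step} 1.]
\item The number of isomorphism classes of $\fX(R)$ is the mass of $I\fX(R)$, in which each class has weight $1/|\Aut|$.
\item Take a presentation $Y\to I\fX$ that is onto over all finite fields. The mass is a weighted count of the points of $Y(R)$, and the weight of a point depends only on its reduction. No equivalence relation remains.
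\item A log resolution of $Y$ shows that only finitely many exponents $m$ contribute to the first pole of $\prod_p\sum_m r_\fX(p^m)p^{-ms}$. For each of them we apply a Lang--Weil estimate to $J_mI\fX$.
\end{enumerate}

For Theorem \ref{thm:B}, we must bound the dimensions of all the jet schemes of the scheme of associative multiplications, with a precision of order $d^2$ in a space of dimension $d^3$.
\begin{enumerate}[{Step} 1.]
\item The required bound is a lower bound for log canonical thresholds at the non-zero multiplications. By Borel's fixed point theorem, it suffices to treat the highest weight vectors, and there are three types of them.
\item At the two nilpotent types, the equations degenerate to three independent systems: linear equations, matrix product equations, and associativity in rank $d-2$ or $d-3$.
\item The first two systems contribute more than is lost by lowering the rank. This gives a recursion which forces the threshold at the origin to reach its largest possible value $d^3/2$, and which leaves a gap of at least $3d^2/5$ at all other points.
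\item The gap is large enough to absorb the effect of automorphisms.
\end{enumerate}

For Theorem \ref{thm:C}, we record the multiplication by $O(d^{2/3})$ random elements. Their products span a subgroup $S$, and the recorded data determine the multiplication by $S$. A symmetry argument shows that they also leave few possibilities for the multiplication modulo $S$.

\subsection{Earlier work and limitations}

The passage from a log resolution to the first pole of an Euler product is due to du Sautoy and Grunewald \cite{dSG}, who treated cone integrals. The analytic part of Theorem \ref{thm:A} follows their method. What is added is the reduction that makes it apply to isomorphism classes of an arbitrary stack, and the intrinsic description of $a$ and $b$. For schemes, the relation between point counts over $\bZ/N$ and singularities is studied in \cite{AA18,Gla}. Local series of weighted point counts of stacks are studied in \cite{Bal}. The use of inertia to remove the weights is well known; see, for example, \cite[Lemma 5.1]{Ayt}.

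The constant $4/27$, and its analogue $2/27$, come from the enumeration of $p$-groups by Higman \cite{Hig} and Sims \cite{Sim}. They were obtained for finite rings and for algebras over a field in \cite{KP,Ner,Poo,BM}. Those works fix the order of the ring or the dimension of the algebra, and Theorem \ref{thm:C} is known when $A$ is elementary abelian. The idea of reconstructing a multiplication from its values on a few generators is due to Sims. The degeneration in Lemma \ref{lem:strassen} is due to Strassen \cite{Str}.

We do not prove the analogue of these results over $\bF_q[t]$. Corollary \ref{cor:local} reduces the rationality of the local series of stacks in characteristic $p$ to the case of affine schemes, that is, to Igusa's problem, which remains open. We also do not compute an explicit $d_0$, and we prove Theorem \ref{thm:B} only for associative rings.

\section{The asymptotic formula (Proof of Theorem \ref{thm:A})}\label{sec:asymptotics}

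\subsection{From isomorphism classes to points of a scheme}

For a finite groupoid $\mathcal G$, we write $\#\mathcal G=\sum_{\xi\in\pi_0(\mathcal G)}|\Aut(\xi)|^{-1}$ and call it the mass of $\mathcal G$.

\begin{lemma}\label{lem:inertia}
For every finite commutative ring $R$, we have $|\pi_0(\fX(R))|=\#I\fX(R)$.
\end{lemma}

\begin{proof}
The part of $I\fX(R)$ that lies over the class of $\xi$ is the groupoid of the conjugation action of $\Aut(\xi)$ on itself. Its mass is $|\Aut(\xi)|/|\Aut(\xi)|=1$.
\end{proof}

We use the following consequence of the main theorem of \cite{AA}.

\begin{theorem}[Aizenbud--Avni]\label{thm:AA}
A stack $\fY$ over a Noetherian scheme has a smooth presentation $\pi:Y\to\fY$, with $Y$ a scheme of finite type, such that every point of $\fY$ over a finite field lifts to $Y$.
\end{theorem}

Replace $Y$ by the disjoint union of finitely many affine open sets that cover it, on each of which $\pi$ has constant relative dimension, and multiply each of them by a suitable affine space. We may thus assume that $Y$ is affine and that $\pi$ has constant relative dimension $e$. For a finite field $k$ and $\bar y\in Y(k)$, put
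\[
w(\bar y)=|(Y\times_\fY\Spec k)(k)|\ge1,
\]
where $\Spec k$ maps to $\fY$ by $\pi(\bar y)$.

\begin{lemma}\label{lem:mass}
Let $\fo$ be a discrete valuation ring over the base, with maximal ideal $\fm$ and residue field $\bF_q$. Let $R=\fo/\fm^m$, and let $Y(R)_{\bar y}$ be the set of points of $Y(R)$ with reduction $\bar y$. Then
\[
\#\fY(R)=q^{-e(m-1)}\sum_{\bar y\in Y(\bF_q)}\frac{|Y(R)_{\bar y}|}{w(\bar y)}.
\]
\end{lemma}

\begin{proof}
For $\xi\in\fY(R)$, let $Y_\xi=Y\times_\fY\Spec R$. This is a smooth algebraic space of relative dimension $e$ over $R$. Hence
\[
|Y_\xi(R)|=q^{e(m-1)}|Y_\xi(\bF_q)|,
\]
and this number is positive by the choice of $Y$. If $\xi\cong\pi(y)$, it equals $q^{e(m-1)}w(\bar y)$.

A point of $Y_\xi(R)$ is a point $y\in Y(R)$ together with an isomorphism $\pi(y)\to\xi$. So exactly $|Y_\xi(R)|/|\Aut(\xi)|$ points $y$ satisfy $\pi(y)\cong\xi$. Their total contribution to the right-hand side is $1/|\Aut(\xi)|$.
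\end{proof}

\begin{corollary}\label{cor:local}
Let $\fo$ be a discrete valuation ring with finite residue field, of any characteristic, and let $\fX$ be a stack over $\fo$. Then $\sum_{m\ge1}|\pi_0(\fX(\fo/\fm^m))|T^m$ is a finite $\bQ$-linear combination of series $\sum_{m\ge1}|Y'(\fo/\fm^m)|T^m$, where the $Y'$ are affine schemes of finite type over $\fo$.
\end{corollary}

\begin{proof}
Apply the two lemmas with $\fY=I\fX$, and embed $Y$ in $\bA^n$. Let $\varpi$ be a uniformizer and let $y_0\in\fo^n$ lift $\bar y$. If $Y'$ is the preimage of $Y$ under $x\mapsto y_0+\varpi x$, then $|Y(R)_{\bar y}|=q^{-n}|Y'(R)|$.
\end{proof}

\subsection{Local estimates}

\begin{notation}
For the rest of this section, $\fX$ is as in Theorem \ref{thm:A} and $Y\to I\fX$ is a presentation as above. Choose a closed embedding $Y\subset\bA^n_\bZ$ whose ideal $\fa$ is non-zero over $\bQ$. Choose a log resolution $h:W\to\bA^n_\bQ$ of $\fa$ that is an isomorphism outside $Y_\bQ$, and write
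\[
\fa\,\mathcal O_W=\mathcal O_W\Bigl(-\sum N_iE_i\Bigr),\qquad K_{W/\bA^n}=\sum(\nu_i-1)E_i,\qquad N_i,\nu_i\ge1.
\]
Put $\sigma=n-e-\min_i\nu_i/N_i$.
\end{notation}

\begin{proposition}\label{prop:a}
We have $\delta_m\le\sigma m$ for all $m$. The sequence $(\delta_m+1)/m$ has the maximum
\[
a=n-e-\min_i\frac{\nu_i-1}{N_i}.
\]
Moreover, $a>\sigma$, $a\ge1$, and the maximum is attained finitely many times.
\end{proposition}

\begin{proof}
The jet stack is a Weil restriction along a finite flat map, so it is algebraic and of finite presentation \cite{Ryd}. The map $J_mY\to J_mI\fX$ is smooth and surjective of relative dimension $em$. Therefore $\delta_m=(n-e)m-c_m$, where $c_m$ is the codimension of $J_mY_\bQ$ in $J_m\bA^n_\bQ$. By \cite{ELM},
\[
c_m=\min\Bigl\{\sum\nu_ik_i\ \Bigm|\ k_i\in\bZ_{\ge0},\ \sum N_ik_i\ge m,\ \bigcap_{k_i>0}E_i\neq\emptyset\Bigr\}.
\]
This gives $\delta_m\le\sigma m$.

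Put $\tau=\min_i(\nu_i-1)/N_i\ge0$. For every tuple $(k_i)$ in the formula for $c_m$,
\[
\sum\nu_ik_i-1\ge\sum(\nu_i-1)k_i\ge\tau m.
\]
Hence $c_m-1\ge\tau m$, with equality when $m=N_i$ for an index $i$ that attains $\tau$. This proves the formula for $a$. Since $\tau<\min_i\nu_i/N_i$, we have $a>\sigma$. Since $(\delta_m+1)/m\le\sigma+1/m$, only finitely many $m$ attain $a$.

Finally, over a geometric point of $\fX_\bQ$ with automorphism group $G$, the inertia of the residual gerbe is $[G/G]$, which has dimension $0$. So $\delta_1\ge0$ and $a\ge1$.
\end{proof}

\begin{lemma}\label{lem:denef}
$ $
\begin{enumerate}
\item For almost all $p$ and all $m$, we have $r_\fX(p^m)=\#(J_mI\fX)(\bF_p)$.
\item For every $\epsilon>0$ there is $C_\epsilon$ such that $r_\fX(p^m)\le C_\epsilon\,p^{n+e}\,p^{(\sigma+\epsilon)m}$ for all $p$ and $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Spread out the resolution over $\bZ[1/D]$, so that $W$ is smooth, $h$ is proper, $\sum E_i$ is a relative simple normal crossings divisor, and the formulas for $\fa\,\mathcal O_W$ and $K_{W/\bA^n}$ still hold. Let $p\nmid D$, and let $\fo$ be $\bZ_p$ or $\bF_p[[t]]$. Changing variables along $h$, as in \cite{Den,VZ}, gives
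\[
p^{-mn}|Y(\fo/\fm^m)_{\bar y}|=\sum_{\bar z\in h^{-1}(\bar y)(\bF_p)}\ \int_{\substack{u\in\fm\times\dots\times\fm\\ \sum N_i\ord u_i\ge m}}\ \prod_i|u_i|^{\nu_i-1}\,du.
\]
Here $i$ runs over the divisors through $\bar z$, and $u$ is a system of $n$ local coordinates at $\bar z$ in which $E_i=\{u_i=0\}$. The right-hand side is the same for both choices of $\fo$. So are the weights $w(\bar y)$. Lemmas \ref{lem:inertia} and \ref{lem:mass} now give (1).

For (2), let $0\le\theta<\min_i\nu_i/N_i$, and let $\|\fa\|$ denote the maximum of the absolute values of a set of generators of $\fa$. The same change of variables shows that, for $p\nmid D$,
\[
\int_{\bZ_p^n}\|\fa\|^{-\theta}\le|W(\bF_p)|\prod_i\bigl(1-2^{-(\nu_i-\theta N_i)}\bigr)^{-1}=O_\theta(p^n).
\]
For $p\mid D$ the integral is still finite. Indeed, $h^{-1}(\bZ_p^n)$ is compact, and in local analytic coordinates on it the integrand is at most a constant times $\prod|u_i|^{\nu_i-1-\theta N_i}$. Thus the bound $O_\theta(p^n)$ holds for all $p$, and
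\[
|Y(\bZ/p^m)|\le p^{(n-\theta)m}\int_{\bZ_p^n}\|\fa\|^{-\theta}=O_\theta\bigl(p^{n+(n-\theta)m}\bigr).
\]
Since $w\ge1$, Lemmas \ref{lem:inertia} and \ref{lem:mass} give $r_\fX(p^m)\le p^{-e(m-1)}|Y(\bZ/p^m)|$. This proves (2).
\end{proof}

\subsection{The Euler product}

For a number field $K$, let $n_K(p)$ be the number of primes of $K$ of norm $p$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first assertion is contained in Proposition \ref{prop:a}. By the Chinese remainder theorem $r_\fX$ is multiplicative, so
\[
\zeta_\fX(s)=\prod_pF_p(s),\qquad F_p(s)=1+\sum_{m\ge1}r_\fX(p^m)p^{-ms}.
\]

Put $\epsilon=(a-\sigma)/3$. For $\Re s\ge a-\epsilon$, Lemma \ref{lem:denef}(2) bounds the $m$-th term of $F_p$ by $C_\epsilon p^{n+e-\epsilon m}$. So every $F_p$ is holomorphic and bounded on this half-plane. Moreover, there is $m_0\ge\max\mathcal M$ such that the terms with $m>m_0$ add up to $O(p^{-2})$ there.

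Let $m\le m_0$. By Lemma \ref{lem:denef}(1) and Proposition \ref{prop:LW}, there are number fields $K_{m,1},\dots,K_{m,b_m}$ such that
\[
r_\fX(p^m)=p^{\delta_m}\sum_{j=1}^{b_m}n_{K_{m,j}}(p)+O(p^{\delta_m-1/2}).
\]
We have $\delta_m-ma=-1$ for $m\in\mathcal M$, and $\delta_m-ma<-1$ otherwise. Hence there are $\eta,\eta'>0$, with $\eta<\min(\epsilon,1/(4m_0))$, such that
\[
F_p(s)=1+\sum_{m\in\mathcal M}\sum_{j=1}^{b_m}n_{K_{m,j}}(p)\,p^{-1-m(s-a)}+O(p^{-1-\eta'})
\]
uniformly for $\Re s\ge a-\eta$. Each term of the double sum is $O(p^{-3/4})$ there. It follows that
\[
\zeta_\fX(s)=H(s)\prod_{m\in\mathcal M}\prod_{j=1}^{b_m}\zeta_{K_{m,j}}\bigl(1+m(s-a)\bigr),
\]
where the $\zeta_K$ are Dedekind zeta functions, and $H$ is an Euler product that converges absolutely and uniformly for $\Re s\ge a-\eta$. Every Euler factor of $H$ is positive at $s=a$, so $H(a)>0$. This proves (1).

The function $H$ is bounded, and Dedekind zeta functions have polynomial growth in vertical strips. We now use the following form of Landau's Tauberian theorem \cite[Appendix A]{CT}. Suppose that a Dirichlet series with non-negative coefficients has abscissa $a>0$, and that it continues to a larger half-plane, with polynomial growth and with a single pole, of order $b$, at $a$. Then the partial sums of its coefficients are $x^aP(\log x)+O(x^{a-\eta''})$ for some $\eta''>0$, where $P$ has degree $b-1$ and positive leading coefficient. After decreasing $\eta$, this gives (2).
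\end{proof}

\section{Rings of large rank (Proof of Theorem \ref{thm:B})}\label{sec:rings}

\begin{notation}
Let $E=\bC^d$ and $V=\Hom(E\otimes E,E)$. Let $\fa_d$ be the ideal on $V$ generated by the coordinates of the associator
\[
(x,y,w)=(xy)w-x(yw),
\]
and let $X_d\subset V$ be its zero scheme. The same equations define $X_d$ over $\bZ$. We put
\[
\lambda(d)=\lct_0(\fa_d),\qquad\lambda'(d)=\min_{\mu\in V\smallsetminus\{0\}}\lct_\mu(\fa_d).
\]
\end{notation}

The proof of Theorem \ref{thm:B} is based on Theorem \ref{thm:A} and on the following proposition.

\begin{proposition}\label{prop:gap}
For all sufficiently large $d$, we have $\lambda(d)=d^3/2$ and $\lambda'(d)\ge d^3/2+3d^2/5$.
\end{proposition}

We prove it in \S\ref{sec:gap}. The properties of log canonical thresholds that we use are listed in \S\ref{sec:lct}. We first deduce the theorem.

\subsection{The jets of the inertia stack}

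\begin{lemma}\label{lem:rank}
Let $d\ge5$. Every non-zero $\xi\in\mathfrak{gl}(E)$ acts on $V$ with rank greater than $d^2$. For every $g\in\GL(E)\smallsetminus\{1\}$, the operator $g-1$ on $V$ has rank greater than $d^2$.
\end{lemma}

\begin{proof}
A scalar $c\in\mathfrak{gl}(E)$ acts by $-c$, and a scalar $c\in\GL(E)$ acts by $c^{-1}$. In these cases the rank is $d^3$.

If $\xi$ is not scalar, then a nilpotent matrix of rank one is a limit of multiples of conjugates of $\xi$. By semicontinuity, we may assume that $\xi$ is such a matrix. Then $E$ is the sum of a Jordan block of size $2$ and $d-2$ trivial blocks. So $V=E^*\otimes E^*\otimes E$ has $3(d-2)^2$ direct summands that are Jordan blocks of size $2$, and $3(d-2)^2>d^2$.

A vector fixed by $g$ is fixed by the semisimple and unipotent parts of $g$. If the unipotent part is not $1$, we apply the previous paragraph to its logarithm. Otherwise $g$ is semisimple, with eigenvalues $c_1,\dots,c_d$ that are not all equal. The rank of $g-1$ is the number of triples $(i,j,k)$ with $c_k\ne c_ic_j$. Every pair $(i,j)$ occurs in at least one such triple. If every pair occurred exactly once, all the products $c_ic_j$ would equal the unique eigenvalue of multiplicity $d-1$, and $g$ would be scalar.
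\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\fX=[X_d/\GL_d]$. Every locally free $\bZ/N$-module of rank $d$ is free, so $r_\fX(N)$ is the number of isomorphism classes of rings with additive group $(\bZ/N)^d$. Put
\[
\rho=\frac{d^3-d^2}2.
\]
By Theorem \ref{thm:A}, it suffices to show that $a=\rho+1/2$ and $b=1$ when $d$ is large.

Write $R_m=\bC[t]/t^m$ and
\[
\mathcal I_m=\{(g,\mu)\in\GL_d(R_m)\times X_d(R_m)\mid g\mu=\mu\}.
\]
Then $(J_mI\fX)_\bC$ is the quotient of $\mathcal I_m$ by the connected group $\GL_d(R_m)$. So $\delta_m=\dim\mathcal I_m-d^2m$, and the components of the stack correspond to those of $\mathcal I_m$.

For $l\ge1$, let $Z_l\subset X_d(R_l)$ be the set of multiplications that are non-zero modulo $t$, and let $Z_0$ be a point. By Proposition \ref{prop:gap} and property \ref{L:jets} of \S\ref{sec:lct}, for large $d$ we have
\begin{equation}\label{eq:Z}
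\dim Z_l\le l\,(d^3-\lambda'(d))\le l\,(\rho-1).
\end{equation}

We divide $X_d(R_m)$ into pieces, each labeled by a pair $(l,h)$.
\begin{itemize}
\item For $0\le h<m/2$, take the multiplications of order exactly $h$ in $t$, and put $l=m-2h$. They have the form $t^h\mu'$, where $\mu'\in V\otimes R_{l+h}$. Since the equations are quadratic, the only condition on $\mu'$ is that its reduction modulo $t^l$ lies in $Z_l$.
\item The remaining multiplications are $t^{\lceil m/2\rceil}\mu'$, with $\mu'\in V\otimes R_{\lfloor m/2\rfloor}$ arbitrary. For this piece, put $l=0$ and $h=\lfloor m/2\rfloor$.
\end{itemize}
In both cases, $g\mu=\mu$ means that $g\mu'=\mu'$ in $V\otimes R_{l+h}$.

We also divide $\GL_d(R_m)$ according to the order $v\in\{0,\dots,m\}$ of $g-1$. The part with a given $v$ has dimension at most $d^2(m-v)$.

Fix $g$, and fix the reduction of $\mu'$ modulo $t^l$. The possible $\mu'$, if there are any, form a torsor under the kernel of $g-1$ on $V\otimes R_h$. If $v<h$, then by Lemma \ref{lem:rank} this operator is $t^v$ times an operator whose reduction modulo $t$ has rank at least $d^2+1$. By the Smith normal form, its kernel has codimension at least $(d^2+1)(h-v)$. Hence the part $\mathcal I_m^{l,h,v}$ of $\mathcal I_m$ satisfies
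\begin{equation}\label{eq:piece}
\begin{split}
\dim\mathcal I_m^{l,h,v}-d^2m&\le\dim Z_l+d^3h-d^2v-(d^2+1)\max(h-v,0)\\
&\le l(\rho-1)+2\rho h.
\end{split}
\end{equation}
The second inequality uses \eqref{eq:Z}, and it is strict if $v<h$.

If $l\ge1$, the right-hand side of \eqref{eq:piece} is $\rho m-l$. If $l=0$, it is $2\rho\lfloor m/2\rfloor$. Therefore $\delta_m\le\rho m$ for even $m$, and $\delta_m\le\rho m-1$ for odd $m$. In particular,
\[
\frac{\delta_m+1}m\le\rho+\frac14\qquad\text{for } m\ne2.
\]

Now let $m=2$. The pairs with $g\equiv1$ and $\mu\equiv0$ modulo $t$ form a closed subset of $\mathcal I_2$ that is an affine space of dimension $d^2+d^3=2\rho+2d^2$. Its complement consists of the parts with $l=2$ and the part with $(l,h,v)=(0,1,0)$. By \eqref{eq:piece}, all of these have smaller dimension. So $\delta_2=2\rho$ and $b_2=1$. We conclude that $\mathcal M=\{2\}$, $a=\rho+1/2$ and $b=1$.
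\end{proof}

\subsection{Proof of Proposition \ref{prop:gap}}\label{sec:gap}

\begin{lemma}\label{lem:strassen}
Let $B$ and $C$ be $u\times u$ matrices of independent variables.
\begin{enumerate}
\item The ideal generated by the entries of $BC$ has $\lct_0\ge\frac34u^2$.
\item The ideal generated by the entries of $B^2$ has $\lct_0\ge\frac34\lfloor u/2\rfloor^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $c=\lceil u/2\rceil$. Give $B_{ij}$ the weight $j^2-2j(i-c)+M$ and $C_{jk}$ the weight $-2jk+M$, where $M$ is large enough to make all weights positive. Up to a summand that does not depend on $j$, the weight of $B_{ij}C_{jk}$ is $(j-(i+k-c))^2$.

If $1\le i+k-c\le u$, the part of $(BC)_{ik}$ of lowest weight is therefore the monomial $B_{ij}C_{jk}$ with $j=i+k-c$. There are $u^2-\lfloor u^2/4\rfloor$ such pairs $(i,k)$. Any two of $i,j,k$ determine the third, so no variable occurs in two of these monomials. Each monomial has threshold $1$, and the claim follows from \ref{L:initial} and \ref{L:sum}.

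(2) Restrict $B$ to the matrices $\left(\begin{smallmatrix}0&B_1\\B_2&0\end{smallmatrix}\right)$ with square blocks of size $\lfloor u/2\rfloor$, bordered by zeros if $u$ is odd. Then $B_1B_2$ is a block of $B^2$. Apply \ref{L:mono} and (1).
\end{proof}

\begin{lemma}\label{lem:three}
Let $d\ge3$. The minimum defining $\lambda'(d)$ is attained at a multiplication of one of the following types.
\begin{enumerate}[(I)]
\item $E=\langle f,z\rangle\oplus U$, with $ff=z$ and all other products of basis vectors zero.
\item $E=\langle f,g,z\rangle\oplus U$, with $fg=z=-gf$ and all other products of basis vectors zero.
\item $xy=\ell(x)y$, or $xy=\ell(y)x$, for a non-zero linear form $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{L:semi}, the set on which the minimum is attained is closed in $V\smallsetminus\{0\}$. It is stable under $\GL(E)$, and in particular under scaling. By Borel's fixed point theorem, it contains a vector that spans a line stable under a Borel subgroup.

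By Pieri's rule, each of $S^2E^*\otimes E$ and $\Lambda^2E^*\otimes E$ is the sum of $E^*$ and one more irreducible representation. These three irreducible representations are pairwise non-isomorphic. The highest weight vectors of the two large ones are of types (I) and (II).

The $E^*$-isotypic component consists of sums of multiplications $\ell(x)y$ and $\ell'(y)x$, and its highest weight vectors have the form $xy=\alpha\ell(x)y+\beta\ell(y)x$. The associator of such a multiplication is
\[
(x,y,w)=\alpha\beta\,\ell(y)\bigl(\ell(x)w-\ell(w)x\bigr).
\]
The threshold is infinite outside $X_d$, so $\alpha\beta=0$.
\end{proof}

\begin{lemma}\label{lem:recursion}
Put $\Delta(d)=d^3/2-\lambda(d)$. For all sufficiently large $d$,
\[
\lambda'(d)\ge\frac{d^3}2+\frac35d^2-\max\bigl(\Delta(d-2),\Delta(d-3)\bigr).
\]
\end{lemma}

\begin{proof}
Note that $\Delta\ge0$ by \ref{L:cone}. Let $\mu$ be as in Lemma \ref{lem:three}. In each case we restrict $\fa_d$ to an affine subspace through $\mu$, choose some coordinates of the associator, and pass to their terms of lowest degree at $\mu$. By \ref{L:mono} and \ref{L:initial}, this does not increase the threshold. Below, $x,y,w$ are vectors in $U$, and $u=\dim U$.

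\begin{enumerate}[{Case} I.]
\item Here $u=d-2$. Consider the multiplications that agree with $\mu$ on $\langle f,z\rangle$ and satisfy
\begin{gather*}
fx=Lx,\qquad xf=0,\qquad zx=L'x,\qquad xz=R'x,\\
xy=\nu(x,y)+\gamma(x,y)f+\beta(x,y)z.
\end{gather*}
The variables are the endomorphisms $L,L',R'$ of $U$, the bilinear forms $\gamma,\beta$ on $U$, and the multiplication $\nu$ on $U$. Indicating components by subscripts, we have
\begin{align*}
(f,f,x)&=L'x-L^2x, & (x,f,f)&=-R'x,\\
(f,x,y)_z&=\beta(Lx,y)-\gamma(x,y), & (x,f,y)_z&=-\beta(x,Ly),
\end{align*}
and
\[
(x,y,w)_U=\nu(\nu(x,y),w)-\nu(x,\nu(y,w))+\gamma(x,y)Lw+\beta(x,y)L'w-\beta(y,w)R'x.
\]
The ideal generated by the terms of lowest degree thus contains three systems in disjoint sets of variables: the $3u^2$ entries of $L',R',\gamma$, the entries of the matrix product $\beta L$, and the associator of $\nu$. By \ref{L:sum} and Lemma \ref{lem:strassen},
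\[
\lct_\mu(\fa_d)\ge3u^2+\frac34u^2+\lambda(u)=\frac{d^3}2+\frac34d^2-\Delta(d-2)+O(d).
\]

\item Here $u=d-3$. Consider the multiplications that agree with $\mu$ on $\langle f,g,z\rangle$ and satisfy
\begin{gather*}
fx=Lx,\quad xf=0,\quad gx=Px,\quad xg=Qx,\quad zx=L'x,\quad xz=R'x,\\
xy=\nu(x,y)+\gamma(x,y)f+\gamma'(x,y)g+\beta(x,y)z.
\end{gather*}
Now
\begin{align*}
(f,g,x)&=L'x-LPx, & (x,f,g)&=-R'x,\\
(f,x,y)_z&=\beta(Lx,y)-\gamma'(x,y), & (g,x,y)_z&=\beta(Px,y)+\gamma(x,y),\\
(g,g,x)&=-P^2x, & (x,g,g)&=Q^2x,\\
(x,f,y)_z&=-\beta(x,Ly).
\end{align*}
The expression $(x,y,w)_U$ is quadratic, and it is congruent to the associator of $\nu$ modulo the entries of $L',R',\gamma,\gamma'$. We obtain five systems in disjoint sets of variables: the $4u^2$ entries of $L',R',\gamma,\gamma'$, the entries of $\beta L$, those of $P^2$, those of $Q^2$, and the associator of $\nu$. Therefore
\[
\lct_\mu(\fa_d)\ge4u^2+\frac34u^2+\frac32\Bigl\lfloor\frac u2\Bigr\rfloor^2+\lambda(u)=\frac{d^3}2+\frac58d^2-\Delta(d-3)+O(d).
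\]

\item Passing to the opposite algebra if necessary, we may assume that $\mu$ is $xy=\ell(x)y$. Let $U=\ker\ell$ and choose $f$ with $\ell(f)=1$. Consider the multiplications with
\[
ff=f,\qquad fx=x,\qquad xf=0,\qquad xy=\nu(x,y)\in U.
\]
Then $(x,f,y)=-\nu(x,y)$, so $\lct_\mu(\fa_d)\ge(d-1)^3$.
\end{enumerate}
Since $3/4>5/8>3/5$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
By \ref{L:cone}, we have $\Delta(d)=\max(0,\,d^3/2-\lambda'(d))$. By Lemma \ref{lem:recursion}, there is $d_1$ such that
\[
\Delta(d)\le\max\bigl(0,\ \Delta(d-2)-1,\ \Delta(d-3)-1\bigr)\qquad\text{for } d\ge d_1.
\]
For $d<d_1$ we have $\Delta(d)\le d_1^3/2$. By induction, for $d\ge d_1$,
\[
\Delta(d)\le\max\Bigl(0,\ \frac{d_1^3}2-\frac{d-d_1}3\Bigr).
\]
So $\Delta(d)=0$ for large $d$. Applying Lemma \ref{lem:recursion} once more gives the bound on $\lambda'(d)$.
\end{proof}

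\section{Rings with a given additive group (Proof of Theorem \ref{thm:C})}\label{sec:sims}

The following lemma says that the product of two random elements is almost contained in the span of a few neighboring products.

\begin{lemma}\label{lem:sample}
Let $A$ be a finite abelian group with a bilinear multiplication. Let $u_0,\dots,u_s$ and $v_0,\dots,v_s$ be independent and uniformly distributed elements of $A$. Let $n$ be the order of $u_0v_0$ modulo the subgroup generated by the $u_iv_j$ with $(i,j)\ne(0,0)$. Then
\[
\mathbb E(\log n)\le\frac{\log|A|}{(s+1)^2}.
\]
\end{lemma}

\begin{proof}
Let $n_{ij}$ be the order of $u_iv_j$ modulo the subgroup generated by all the other products. List the products in any order. Then $n_{ij}$ is at most the order of $u_iv_j$ modulo the subgroup generated by the earlier products. The product of the latter orders is the size of a subgroup of $A$. Hence $\sum_{i,j}\log n_{ij}\le\log|A|$. Permuting the $u_i$ and the $v_j$ shows that all the $n_{ij}$ have the same distribution.
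\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We treat the three kinds of rings together. By a structure we mean a multiplication on $A$ of the given kind.

A bilinear map $A/S\times A/S\to S$ with the appropriate symmetry gives a multiplication on $A$ in which all triple products vanish, so it is a structure. Since $|\Aut A|\le|A|^d\le N^{d^2}$, the lower bound follows.

For the upper bound, put $s=\lceil d^{2/3}\rceil$ and $k=d+3$.

\begin{enumerate}[{Step} 1.]
\item \emph{Choosing a sample.} Fix a structure. Choose independent and uniformly distributed elements
\[
u_1,\dots,u_s,\quad v_1,\dots,v_s,\quad x_1,\dots,x_k,\quad y_1,\dots,y_k
\]
of $A$. Let $S$ be the subgroup generated by the $u_iv_j$. For $1\le\alpha,\beta\le k$, let $W_{\alpha\beta}$ be generated by $S$ and the $2s$ elements $x_\alpha v_j$ and $u_iy_\beta$. Let $n_{\alpha\beta}$ be the order of $x_\alpha y_\beta$ in $A/W_{\alpha\beta}$.

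By Lemma \ref{lem:sample} and Markov's inequality, with probability at least $1/2$ we have
\begin{equation}\label{eq:orders}
\prod_{\alpha,\beta}n_{\alpha\beta}\le|A|^{2k^2/s^2}\le N^{2dk^2/s^2}.
\end{equation}
The group $A$ has at most $p^d$ subgroups of index $p$. So the $x_\alpha$ fail to generate $A$ with probability at most $\sum_pp^{-3}<1/5$, and the same holds for the $y_\beta$. We can therefore fix, for each structure, a sample that satisfies \eqref{eq:orders} and in which both the $x_\alpha$ and the $y_\beta$ generate $A$.

\item \emph{The record of a structure.} We record the sample, the integers $n_{\alpha\beta}\le N$, and the $4s$ endomorphisms of $A$ given by left and right multiplication by the $u_i$ and the $v_j$. The number of possible records is at most
\[
N^{d(2s+2k)+k^2+4sd^2}=N^{O(d^{8/3})}.
\]
The record determines $S$ and all the $W_{\alpha\beta}$. It also determines the multiplication on $S\times A$ and on $A\times S$. In the associative and commutative cases this follows from $(uv)x=u(vx)$ and $x(uv)=(xu)v$. In the Lie case it follows from $[[u,v],x]=[u,[v,x]]-[v,[u,x]]$.

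\item \emph{The multiplication modulo $S$.} Fix a record. The class of $x_\alpha y_\beta$ modulo $S$ lies in the group
\[
\{g\in A\mid n_{\alpha\beta}\,g\in W_{\alpha\beta}\}/S.
\]
Since $A/W_{\alpha\beta}$ is generated by $d$ elements and $W_{\alpha\beta}/S$ by $2s$ elements, this group has order at most $n_{\alpha\beta}^d\,N^{2s}$. These classes determine the composition $A\times A\to A\to A/S$. By \eqref{eq:orders}, the number of possibilities for this composition is at most
\[
N^{2d^2k^2/s^2+2sk^2}=N^{O(d^{8/3})}.
\]

\item \emph{The remaining freedom.} Suppose that two structures have the same record and agree modulo $S$. Their difference takes values in $S$ and vanishes on $S\times A$ and on $A\times S$. It is thus a bilinear map $A/S\times A/S\to S$, which is symmetric in the commutative case and alternating in the Lie case. There are at most $M(A)$ such maps.
\end{enumerate}
Multiplying the bounds of Steps 2--4 gives the upper bound.

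It remains to compute $M(A)$ for $A=(\bZ/p^m)^d$ in the associative case. In a suitable basis, $S=\bigoplus_ip^{e_i}\bZ/p^m\bZ$ with $0\le e_i\le m$. Let $\theta_h$ be the proportion of indices $i$ with $e_i\ge h$. The number of bilinear maps $A/S\times A/S\to S$ is $p$ to the power
\[
\sum_{i,j,l}\min(e_i,e_j,m-e_l)=d^3\sum_{h=1}^m\theta_h^2\,(1-\theta_{m+1-h}).
\]
For $\theta,\theta'\in[0,1]$ we have
\[
\theta^2(1-\theta')+\theta'^2(1-\theta)\le\theta+(1-\theta)=1,\qquad\theta^2(1-\theta)\le\frac4{27}.
\]
Pairing $h$ with $m+1-h$, we see that the exponent is at most $\gamma_md^3$. For even $m$, equality holds when all $e_i=m/2$. For odd $m$, take $e_i=(m+1)/2$ for $\lfloor2d/3\rfloor$ indices and $e_i=(m-1)/2$ for the others. This gives the exponent $\gamma_md^3+O(d^2)$.
\end{proof}

\appendix
\section{Two standard tools}

\subsection{The Lang--Weil estimate for stacks}

We need an estimate that is uniform in $p$ and allows non-affine stabilizers, so we include the argument.

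\begin{lemma}\label{lem:gerbe}
Let $\mathfrak G$ be a gerbe over $\Spec\bF_p$ whose automorphism groups have dimension $g$. Then $\#\mathfrak G(\bF_p)=p^{-g}\bigl(1+O_g(p^{-1/2})\bigr)$.
\end{lemma}

\begin{proof}
Choose an object $\xi$ over $\overline\bF_p$ and an isomorphism from its Frobenius twist to $\xi$. Both are defined over a finite field, and every automorphism of $\xi$ has finite order. So this isomorphism generates a descent datum along a finite extension of $\bF_p$. Hence $\mathfrak G\cong BG$ for a group scheme $G$ of finite type over $\bF_p$.

By Lang's theorem, the classes of $G$-torsors correspond to the Frobenius-twisted conjugacy classes in $\pi_0(G)$. The automorphism group $G'$ of a torsor satisfies
\[
|G'(\bF_p)|=|G'^\circ(\bF_p)|\cdot|\pi_0(G')(\bF_p)|.
\]
The second factor is the order of the twisted centralizer, so the reciprocals of these factors add up to $1$. The reduced subgroup of $G'^\circ$ is an extension of an abelian variety by a connected linear group. Therefore the first factor lies between $(\sqrt p-1)^{2g}$ and $(\sqrt p+1)^{2g}$.
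\end{proof}

\begin{proposition}\label{prop:LW}
Let $\fZ$ be a stack over $\bZ$. Suppose that $\fZ_\bQ$ is non-empty, has dimension $\delta$, and has $b$ irreducible components of dimension $\delta$. Then there are number fields $K_1,\dots,K_b$ such that
\[
\#\fZ(\bF_p)=p^\delta\sum_{j=1}^bn_{K_j}(p)+O(p^{\delta-1/2}).
\]
\end{proposition}

\begin{proof}
By \cite[Tag 06RB]{SP} and Noetherian induction, $\fZ$ has a finite stratification by gerbes $\fZ_i\to Z_i$, where $Z_i$ is an integral scheme and the automorphism groups have constant dimension $g_i$. We may ignore finitely many primes, so we discard the strata that do not dominate $\Spec\bZ$.

Let $K_i$ be the algebraic closure of $\bQ$ in the function field of $Z_i$, and let $d_i=\dim(Z_i)_\bQ$. By the Lang--Weil estimate \cite{LW},
\[
|Z_i(\bF_p)|=n_{K_i}(p)\,p^{d_i}+O(p^{d_i-1/2}).
\]
Applying Lemma \ref{lem:gerbe} to the fibers gives
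\[
\#\fZ_i(\bF_p)=n_{K_i}(p)\,p^{d_i-g_i}+O(p^{d_i-g_i-1/2}).
\]
Now $d_i-g_i=\dim(\fZ_i)_\bQ\le\delta$, and the strata for which equality holds correspond to the components of $\fZ_\bQ$ of dimension $\delta$. Summing over $i$ proves the claim.
\end{proof}

\subsection{Log canonical thresholds}\label{sec:lct}

Let $\fa$ be an ideal on a smooth complex variety $W$ of dimension $n$, with zero scheme $Y$. We write $\lct_x(\fa)$ for its log canonical threshold at $x$, which is $\infty$ when $x\notin Y$. For the first five of the following properties, see \cite{Mus02,Mus12}.
\begin{enumerate}[label=(L\arabic*),ref=(L\arabic*)]
\item\label{L:jets} For all $m$, we have $\dim J_mY\le m\bigl(n-\min_x\lct_x(\fa)\bigr)$.
\item\label{L:semi} The function $x\mapsto\lct_x(\fa)$ is lower semicontinuous and takes finitely many values.
\item\label{L:mono} The threshold at $x$ does not increase if we replace $\fa$ by a smaller ideal, or if we restrict it to a smooth subvariety through $x$.
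\item\label{L:initial} Give positive integer weights to the coordinates on $\bA^n$. If $\mathfrak b$ is generated by the parts of lowest weight of some elements of $\fa$, then $\lct_0(\fa)\ge\lct_0(\mathfrak b)$. This is a case of semicontinuity in families.
\item\label{L:sum} If $\fa$ and $\mathfrak b$ involve disjoint sets of variables and vanish at $0$, then $\lct_0(\fa+\mathfrak b)=\lct_0(\fa)+\lct_0(\mathfrak b)$.
\item\label{L:cone} If $\fa$ is a non-zero ideal on $\bA^n$ generated by quadratic forms, then
\[
\lct_0(\fa)=\min\Bigl(\frac n2,\ \min_{x\ne0}\lct_x(\fa)\Bigr).
\]
\end{enumerate}
To see \ref{L:cone}, blow up the origin. The blow-up is a line bundle over $\mathbb P^{n-1}$, and its pullback to a log resolution of the projectivization of $\fa$ is a log resolution of $\fa$. The zero section contributes $n/2$, and the other divisors compute the threshold outside the origin.

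\begin{thebibliography}{Mus12}

\bibitem[AA]{AA} A. Aizenbud and N. Avni, \emph{Pointwise surjective presentations of stacks}, arXiv preprint, 2019.

\bibitem[AA18]{AA18} A. Aizenbud and N. Avni, \emph{Counting points of schemes over finite rings and counting representations of arithmetic lattices}, Duke Math. J. 167 (2018).

\bibitem[Ayt]{Ayt} B. Aytekin, \emph{Higher-genus motivic height zeta functions for weighted projective stacks}, arXiv:2612.00856.

\bibitem[Bal]{Bal} C. Balwe, \emph{$p$-adic and motivic measure on Artin $n$-stacks}, arXiv:1110.3457.

\bibitem[BM]{BM} S. R. Blackburn and K. R. McLean, \emph{The enumeration of finite rings}, J. London Math. Soc. 106 (2022).

\bibitem[CT]{CT} A. Chambert-Loir and Yu. Tschinkel, \emph{Fonctions z\^eta des hauteurs des espaces fibr\'es}, in: Rational points on algebraic varieties, Progr. Math. 199, Birkh\"auser, 2001.

\bibitem[Den]{Den} J. Denef, \emph{On the degree of Igusa's local zeta function}, Amer. J. Math. 109 (1987).

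\bibitem[dSG]{dSG} M. du Sautoy and F. Grunewald, \emph{Analytic properties of zeta functions and subgroup growth}, Ann. of Math. 152 (2000).

\bibitem[ELM]{ELM} L. Ein, R. Lazarsfeld and M. Musta\c t\u a, \emph{Contact loci in arc spaces}, Compos. Math. 140 (2004).

\bibitem[Gla]{Gla} I. Glazer, \emph{On rational singularities and counting points of schemes over finite rings}, arXiv:1711.01460.

\bibitem[Hig]{Hig} G. Higman, \emph{Enumerating $p$-groups. I: Inequalities}, Proc. London Math. Soc. 10 (1960).

\bibitem[HMR]{HMR} E. Hrushovski, B. Martin and S. Rideau, \emph{Definable equivalence relations and zeta functions of groups}, with an appendix by R. Cluckers, J. Eur. Math. Soc. 20 (2018).

\bibitem[KP]{KP} R. L. Kruse and D. T. Price, \emph{Enumerating finite rings}, J. London Math. Soc. 2 (1970).

\bibitem[LW]{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954).

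\bibitem[Mus02]{Mus02} M. Musta\c t\u a, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. 15 (2002).

\bibitem[Mus12]{Mus12} M. Musta\c t\u a, \emph{IMPANGA lecture notes on log canonical thresholds}, in: Contributions to algebraic geometry, European Mathematical Society, 2012.

\bibitem[Ner]{Ner} Yu. A. Neretin, \emph{An estimate for the number of parameters defining an $n$-dimensional algebra}, Izv. Akad. Nauk SSSR Ser. Mat. 51 (1987).

\bibitem[Poo]{Poo} B. Poonen, \emph{The moduli space of commutative algebras of finite rank}, J. Eur. Math. Soc. 10 (2008).

\bibitem[Ryd]{Ryd} D. Rydh, \emph{Representability of Hilbert schemes and Hilbert stacks of points}, Comm. Algebra 39 (2011).

\bibitem[Sim]{Sim} C. C. Sims, \emph{Enumerating $p$-groups}, Proc. London Math. Soc. 15 (1965).

\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

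\bibitem[Str]{Str} V. Strassen, \emph{Relative bilinear complexity and matrix multiplication}, J. Reine Angew. Math. 375/376 (1987).

\bibitem[VZ]{VZ} W. Veys and W. A. Z\'u\~niga-Galindo, \emph{Zeta functions for analytic mappings, log-principalization of ideals, and Newton polyhedra}, Trans. Amer. Math. Soc. 360 (2008).

\end{thebibliography}

\end{document}
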